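\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title{Torsion points on Fermat Jacobians via contact curves}
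\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theta divisor of a curve of genus $g$ is the last member of a chain
$W_1 \subset \dots \subset W_{g-1}$ of subvarieties of the Jacobian.
For Fermat curves and their quotients of prime degree,
the torsion points on $W_1$ are known,
while on $W_{g-1}$ only special subgroups have been analyzed.
We treat all torsion points on $W_d$, and even on $W_d-W_d$,
for $d$ up to a fixed positive multiple of $g$.
For every abelian cover of the line of exponent $n$ with three branch points,
their orders divide $4n^3$.
For covers of prime degree we identify the points,
provided that the prime satisfies Vandiver's conjecture.
We also determine all torsion packets on Fermat curves of large degree.
The main tool is a theorem on arbitrary smooth plane curves:
a finite subgroup of $W_d-W_d$ comes from a curve of small degree
which meets the given curve nowhere transversally.
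\end{abstract}

\keywords{Manin--Mumford conjecture, Fermat curve, contact curve, Jacobi sum}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g \geq 2$ over $\overline{\Q}$
with a base point $\infty$. In its Jacobian we consider the subvarieties
\[
W_d := \{ [D-d\infty] ~|~ D \geq 0,\ \deg D=d \},
\qquad V_d := W_d-W_d \supset W_d .
\]
Thus $W_1$ is the curve and $W_{g-1}$ is the theta divisor $\Theta$.
By Raynaud's theorem \cite{Raynaud}, the torsion points on any of these varieties
lie in finitely many torsion cosets contained in it,
and the number of cosets is now known to be bounded uniformly
(\cite{GGK}; see also \cite{LLY}).
These theorems do not say which torsion points occur.
For Fermat curves and their quotients,
there are explicit results of two kinds:
\begin{enumerate}
\item
On $W_1$, with a cusp as base point, the torsion points were studied by
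Coleman \cite{C2}. For Fermat curves and their quotients of prime degree
they were listed by Coleman--Tamagawa--Tzermias \cite{CTT}
and Grant--Shaulis \cite{GS}.
\item
On $\Theta$, Anderson \cite{Anderson}, Grant \cite{Grant}
and Kobayashi--Yamazaki \cite{KY} excluded the points of particular subgroups
of $p$-power order, for $p$ in particular congruence classes.
\end{enumerate}

Our aim is to obtain results of the first kind, covering all torsion points at once,
on subvarieties whose dimension is proportional to $g$.
We begin in \S\ref{sect:intro-cyclic} with the curves considered by Anderson.
The general statements follow in \S\ref{sect:intro-main}.

\subsection{Cyclic quotients of Fermat curves}\label{sect:intro-cyclic}
Let $\ell \geq 5$ be a prime, and let $a, b, c$ be integers prime to $\ell$
with $a+b+c=0$. Let $X$ be the smooth projective model of
\begin{equation}\label{eq:curve}
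y^{\ell}=x^a(1-x)^b ,
\end{equation}
which has genus $g=(\ell-1)/2$.
We write $P_0, P_1, \infty$ for its points above $x=0, 1, \infty$,
and put $J=\Jac(X)$.
The curve is hyperelliptic exactly when two of $a,b,c$ are congruent modulo $\ell$.
Let $\zeta$ be a primitive $\ell$-th root of unity.
The automorphism $\delta(x,y)=(x,\zeta y)$ makes $J$ a $\Z[\zeta]$-module.
The kernel $J[\lambda]$ of $\lambda:=1-\zeta$ has order $\ell$
and is generated by $[P_0-\infty]$.

\begin{theorem}[Anderson \cite{Anderson} for $k=1$;
Kobayashi--Yamazaki \cite{KY}]\label{thm:aky}
Suppose $1<a<\ell$ and $a+b=\ell+1$. Let $p \equiv 1 \bmod \ell$ be a prime.
For every $k \geq 1$, a certain eigenspace of $\delta$ in $J[p^k]$,
cyclic of order $p^k$, meets $\Theta$ only in $0$.
\end{theorem}

On a smaller $W_d$ we can remove every restriction on the torsion point.

\begin{theorem}\label{thm:cyclic}
Let $t \in V_d$ be a torsion point of $J$.
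\begin{enumerate}
\item
If $d \leq 10^{-5}\ell$, then the order of $t$ divides $4\ell^2$.
\item
Suppose that $d \leq 10^{-7}\ell$ and that $\ell$ does not divide
the class number of $\Q(\zeta+\zeta^{-1})$.
Then $t \in J[\lambda]+J[2]$.
If $X$ is not hyperelliptic, then $t \in J[\lambda]$,
and the torsion points on $W_d$ are exactly the classes
\[ [\, iP_0+jP_1-(i+j)\infty \,] \qquad (i, j \geq 0,\ i+j \leq d). \]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
The hypothesis on the class number is Vandiver's conjecture for $\ell$.
It holds for regular primes and for all $\ell<2^{31}$ \cite{HHO}.
It is used for no other theorem of this paper.
\item
Our method does not reach $d=g-1$, so Theorem \ref{thm:cyclic}
does not contain Theorem \ref{thm:aky}.
The determination of all torsion points on $\Theta$ remains open.
\end{enumerate}
\end{remark}

\subsection{Main results}\label{sect:intro-main}
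The bound on the order holds for all quotients of all Fermat curves.
Note that $V_d$ does not depend on the base point.

\begin{theorem}\label{thm:abelian}
Let $X \to \PP^1$ be a connected abelian cover over $\overline{\Q}$,
unramified outside three points, of degree $m$ and exponent $n$.
If $d \leq 10^{-5}m$, then the order of every torsion point on $V_d \subset \Jac(X)$
divides $4n^3$. If $n$ is even, it divides $n^3$.
\end{theorem}

Here $m > 2g$ by the Riemann--Hurwitz formula.
For the Fermat curve
\[ F_n : \ u^n+v^n+w^n=0 \]
itself, we have an unconditional classification in a shorter range.
The $3n$ points with $uvw=0$ are called the {\it cusps}.

\begin{theorem}\label{thm:packets}
Let $D$ and $E$ be effective divisors of degree $d \leq n/6400$ on $F_n$
with disjoint supports.
Then $[D-E]$ is torsion if and only if $D$ and $E$ are supported on the cusps.
In particular, for $n \geq 6400$ the cusps form
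the only torsion packet of $F_n$ with more than one element.
\end{theorem}

The three theorems rest on a geometric result about an arbitrary smooth plane curve $C$.
A reduced plane curve $R \not\supset C$, possibly reducible or empty,
will be called a {\it contact curve} of $C$
if $(R \cdot C)_P \geq 2$ for all $P \in R \cap C$.

\begin{theorem}\label{thm:plane}
Let $C$ be a smooth plane curve of degree $n$ over
an algebraically closed field of characteristic zero.
Let $T$ be a finite subgroup of $\Jac(C)$ contained in $V_d$, where $d \leq n^2/25$.
Then $C$ has a contact curve $R$ of degree at most $54d/n$
with the following property:
every element of $T$ is the class of a divisor $B \cdot C$,
where $B$ is a $\Q$-divisor on $\PP^2$ whose coefficients outside $R$ are integers.
\end{theorem}

This has a consequence over $p$-adic fields.
We write $\widehat{\Jac}(C)$ for the kernel of reduction on geometric points.

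\begin{corollary}\label{cor:padic}
Let $p$ be an odd prime and $K$ a finite unramified extension of $\Q_p$.
Let $C$ be a smooth plane curve of degree $n$ over $K$
whose Jacobian has good ordinary reduction.
Suppose $d \leq n^2/100$ and $216d<(p-1)n$.
Then every torsion point on $V_d$ is unramified over $K$, and
$\widehat{\Jac}(C)[p^{\infty}] \cap V_d = \{0\}$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item
We have $V_d=\Jac(X)$ for $d \geq g/2$, and any two line sections of $F_n$
are linearly equivalent.
Hence the ranges of $d$ in Theorems \ref{thm:cyclic}, \ref{thm:abelian}
and \ref{thm:packets} are best possible up to constant factors.
Our constants are far from optimal,
and these theorems say nothing in small genus.
\item
For torsion points on a curve, unramifiedness in the ordinary case
is due to Coleman \cite{C1} and Tamagawa \cite{Tamagawa}.
The last assertion of Corollary \ref{cor:padic} may be compared with the bound
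$|\widehat{\Jac}(X)[p] \cap \Theta| \leq p^{g-1}$ of \cite[Theorem 1.5]{KY},
which requires $p \geq 2g$.
\end{enumerate}
\end{remark}

\subsection{Contact curves and Galois action}
Here is the plan of the proofs.
Let $t \in V_d$ be a torsion point on $\Jac(F_n)$.
Many multiples of $t$ are Galois conjugates of $t$,
and it follows that the whole group generated by $2nt$ lies in $V_{2d}$.
This use of homotheties goes back to Lang \cite{Lang}.
When $d$ is small compared with the gonality $n-1$,
a linear equivalence among a few conjugates is an equality of divisors.
This is the principle behind Ribet's almost rational points \cite{BR};
linear series of low degree were also used to study $W_d$ for plane curves
by Debarre--Klassen \cite{DK}.
In our range $d$ is of the order of $n^2$, far above the gonality.

The new step is to measure the failure of this principle.
We represent each element $s$ of a finite subgroup $T \subset V_d$
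by a divisor $D_s$ with at most $d$ positive and $d$ negative points.
Then $D_s+D_t-D_{s+t}$ is cut out by a unique divisor of small size on the plane,
and these plane divisors form a bounded $2$-cocycle on $T$.
The usual averaging proof that $H^2(T,\Q)=0$ preserves the bound
and produces the contact curve (\S\ref{sect:plane}).

In \S\ref{sect:contact} we show that a contact curve of $F_n$ of small degree
consists of certain explicit lines and conics.
There we adapt the method used by Corvaja--Zannier \cite{CZ}
to count the multiple zeros of a sum of three units.
Theorems \ref{thm:abelian} and \ref{thm:packets} follow in \S\ref{sect:fermat}.
Homotheties give no information on $J[\ell]$.
To handle this group in \S\ref{sect:examples},
we use Kummer's congruence between Jacobi sums and cyclotomic units,
which also underlies Greenberg's study \cite{Greenberg} of $J[\ell]$.

\subsection{Notations}
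For a divisor class $t$ of degree zero on a curve,
$\|t\|$ denotes the least $d \geq 0$ such that $t=[D-E]$
with $D, E$ effective of degree $d$.
We put $V_d=\{ t ~|~ \|t\| \leq d \}$ for any real $d \geq 0$.
The function $\|\cdot\|$ is symmetric and subadditive,
and it is invariant under automorphisms and Galois conjugation.
We have $\|\pi^*t\| \leq \deg(\pi) \|t\|$ for a finite morphism $\pi$.
Throughout, $n'$ is the least common multiple of $2$ and $n$.

\section{Finite subgroups and plane curves}\label{sect:plane}

In this section $C$ is a smooth plane curve of degree $n$
over an algebraically closed field of characteristic zero.

\subsection{Divisors cut out by plane curves}
Let $\sD$ be the free abelian group on the irreducible plane curves $\Gamma \neq C$,
and put $\sD_{\Q}=\sD \otimes \Q$.
For $B=\sum b_{\Gamma}\Gamma \in \sD_{\Q}$,
we write $B \cdot C$ for its restriction to $C$ and set
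\[ |B| := \sum |b_{\Gamma}| \deg \Gamma . \]
The following lemma is in the spirit of Max Noether's
description of linear series on plane curves.

\begin{lemma}\label{lem:noether}
\begin{enumerate}
\item
If $B \in \sD$ satisfies $B \cdot C=0$ and $|B|<2n$, then $B=0$.
\item
Let $f$ be a non-zero rational function on $C$ of degree $e \leq n^2/8$.
Then $\divi(f)=B \cdot C$ for some $B \in \sD$ with $|B| \leq 4e/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\deg B=0$, the positive and negative parts of $B$
are defined by forms $G, H$ of the same degree $|B|/2<n$.
On $C$ the function $G/H$ is a constant $\kappa$.
Then $G-\kappa H$ vanishes on $C$ and has degree less than $n$, so it is zero.

(2) Put $k_0=\lfloor n/2 \rfloor$. As $(k_0+1)(k_0+2)/2>n^2/8$,
some non-zero form $H$ of degree $k_0$ vanishes on the polar divisor of $f$.
Then $fH \in H^0(C,\sO(k_0))$ is the restriction of a form $G$.
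After cancelling common factors, we have $f=G/H$
with coprime forms of degree $k \leq n/2$.
At a point $P \in C$, the smaller of $\ord_P G$ and $\ord_P H$ is the length of
$\sO_{C,P}/(G,H)$, which is at most the length of $\sO_{\PP^2,P}/(G,H)$.
B\'ezout's theorem therefore gives $e \geq kn-k^2 \geq kn/2$.
The divisor $B$ of $G/H$ on $\PP^2$ satisfies $|B|=2k \leq 4e/n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}
We prove a more precise statement.

\begin{proposition}\label{prop:beta}
Let $T \subset V_d$ be a finite subgroup, where $d \leq n^2/25$.
There is an injective homomorphism $\beta : T \to \sD_{\Q}/\sD$
with the following properties.
\begin{enumerate}
\item
For each $t \in T$ there is a lift $B_t \in \sD_{\Q}$ of $\beta(t)$
such that $B_t \cdot C$ has integer coefficients and represents $t$.
\item
Let $R$ be the union of the curves having a non-zero coefficient in some $\beta(t)$.
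Then $R$ is a contact curve of $C$, and $\deg R \leq 54d/n$.
\item
Let $\sigma$ be a projective transformation,
or an automorphism of the base field acting on coordinates.
If $\sigma$ preserves $C$ and $T$, then $\beta(\sigma t)=\sigma\beta(t)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each $t \in T$ choose a divisor $D_t$ in the class $t$
whose positive and negative parts have degree at most $d$.
Then $D_s+D_t-D_{s+t}$ is the divisor of a function of degree at most $3d<n^2/8$.
By Lemma \ref{lem:noether}, there is a unique $B_{s,t} \in \sD$ with
\begin{equation}\label{eq:bst}
D_s+D_t-D_{s+t}=B_{s,t} \cdot C, \qquad |B_{s,t}| \leq 12d/n .
\end{equation}
For $r,s,t \in T$ we have
\begin{equation}\label{eq:cocycle}
B_{s,t}+B_{s+t,r}-B_{t,r}-B_{s,t+r}=0 .
\end{equation}
Indeed, the left side restricts to zero on $C$ and has norm at most $48d/n<2n$,
so Lemma \ref{lem:noether} (1) applies. Put
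\[ B_s := \frac{1}{|T|}\sum_{r \in T} B_{s,r} \in \sD_{\Q} . \]
Averaging \eqref{eq:bst} over $t$ and \eqref{eq:cocycle} over $r$, we get
\begin{equation}\label{eq:average}
B_s \cdot C=D_s, \qquad |B_s| \leq 12d/n, \qquad B_s+B_t-B_{s+t}=B_{s,t}.
\end{equation}
Thus $\beta(s):=B_s \bmod \sD$ is a homomorphism satisfying (1).
If $\beta(s)=0$, then $B_s$ is an integral divisor of degree zero on $\PP^2$.
It is principal, and hence $s=0$.

We prove (2). Let $\Gamma$ be a component of $R$.
The coefficient of $\Gamma$ in $\beta$ maps $T$ homomorphically onto
$\frac{1}{j}\Z/\Z$ for some $j \geq 2$.
The mean distance to $\Z$ of the elements of this group is $1/4$ for even $j$
and $(j^2-1)/4j^2$ for odd $j$, hence at least $2/9$. It follows that
\[ \frac{2}{9}\deg R \leq \frac{1}{|T|}\sum_{s \in T}|B_s| \leq \frac{12d}{n}. \]
Next suppose $(R \cdot C)_P=1$, and let $\Gamma$ be the only component of $R$ through $P$.
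Choose $s$ such that the coefficient $b$ of $\Gamma$ in $B_s$ is not an integer.
The coefficient of $P$ in $B_s \cdot C$ is congruent to $b$ modulo $\Z$.
This contradicts $B_s \cdot C=D_s$.

For (3), it is enough to see that $\beta$ is independent of the choice of the $D_t$.
Let $D'_t$ be another choice, giving $B'_{s,t}$ and $B'_s$.
By Lemma \ref{lem:noether} (2), $D'_t-D_t=A_t \cdot C$
with $A_t \in \sD$ and $|A_t| \leq 8d/n$.
The divisor $B'_{s,t}-B_{s,t}-A_s-A_t+A_{s+t}$ restricts to zero
and has norm at most $48d/n$, so it vanishes.
Averaging over $t$ gives $B'_s=B_s+A_s$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:padic}}
Let $I$ be the inertia group of $K$.
Since the reduction is ordinary, $I$ acts on $\widehat{\Jac}(C)[p^{\infty}]$
through the cyclotomic character.
This character maps $I$ onto $\Z_p^*$ because $K/\Q_p$ is unramified.
As $p$ is odd, $I$ fixes no non-zero element of this group,
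so the second assertion follows from the first.

Let $t \in V_d$ be torsion, let $\sigma \in I$, and suppose $s:=\sigma t-t \neq 0$.
Then $s \in \widehat{\Jac}(C)[p^{\infty}]$ and $\|s\| \leq 2d$.
Every element of $\Z_p$ is a difference of two units,
so all multiples of $s$ lie in $V_{4d}$.
Let $s_1$ be a multiple of order $p$,
and apply Proposition \ref{prop:beta} to $T=\Z s_1$.
By part (3), the set of non-zero coefficients of $\beta(s_1)$
is a non-empty subset of $\frac{1}{p}\Z/\Z$ stable under $\F_p^*$.
Hence $R$ has at least $p-1$ components.
But $\deg R \leq 216d/n<p-1$. \qed

\section{Contact curves of the Fermat curve}\label{sect:contact}

From now on the base field is $\overline{\Q}$. We put $\Phi=u^n+v^n+w^n$.

\subsection{Special lines and conics}
A plane curve is called {\it special} if,
after a permutation of the coordinates, it is a line or a conic
\[ L : \ u=\kappa v \quad (\kappa^n=-1), \qquad
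   Q : \ u^2=\kappa vw \quad (\kappa^n=4). \]
We have $L \cdot F_n=nP$ for a cusp $P$.
On $Q$ we have $4v^n\Phi=(u^n+2v^n)^2$, and $Q \cdot F_n=2E_Q$,
where $E_Q$ consists of the $n$ distinct points of $Q$ with $(u^n:v^n:w^n)=(-2:1:1)$.
In particular, a point of $F_n$ lies on at most one special curve.
Let $\sT_n \subset \Jac(F_n)$ be the subgroup generated by the classes
$[P-P']$ and $[E_Q-nP]$, for cusps $P, P'$ and special conics $Q$.
These classes are killed by $n$ and $2$ respectively, so $n'\sT_n=0$.

\begin{proposition}\label{prop:contact}
Let $T$ be a finite subgroup of $\Jac(F_n)$ with
$\|t\| \leq n^2/50000$ for all $t \in T$.
Then the curve $R$ of Proposition \ref{prop:beta} is a union of special curves.
In $\beta(t)$, the coefficient of a line is killed by $n$
and that of a conic by $2$. Moreover $T \subset \sT_n$.
\end{proposition}

The proposition will be deduced in \S\ref{sect:proof-contact} from the following estimate.

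\begin{lemma}\label{lem:simple}
Let $\Gamma$ be an irreducible plane curve of degree $k \leq n/800$
which is not special, and let $Z$ be its normalization.
Then the section $\Phi$ has at least $kn/80$ simple zeros on $Z$.
\end{lemma}

We write $s$ for the number of simple zeros.
For a coordinate line $s=n$, so we assume that $\Gamma$ is not one.
We regard $x=u/w$ and $y=v/w$ as functions on $Z$.

\subsection{Monomial curves}
Suppose first that $x^iy^j$ is constant on $Z$ for some $(i,j) \neq (0,0)$.
After a permutation of the coordinates, $\Gamma$ has a birational parametrization
$(\alpha_1 z^r : \alpha_2 z^k : 1)$
with $\alpha_1\alpha_2 \neq 0$, $0 \leq r \leq k$ and $\gcd(r,k)=1$.
Then $\Phi=\varphi(z^n)$, where
\[ \varphi(Y)=1+\alpha_1^nY^r+\alpha_2^nY^k . \]
If $k=1$, then $\varphi$ has a non-zero root, since $\Gamma$ is not a special line.
So $s=n$.

Let $k \geq 2$, so that $0<r<k$. A multiple root of $\varphi$ satisfies
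$\alpha_1^nY^r=-k/(k-r)$ and $\alpha_2^nY^k=r/(k-r)$.
These equations have at most one solution because $\gcd(r,k)=1$.
At such a solution $(Y\frac{d}{dY})^2\varphi=rk \neq 0$.
Hence $s \geq (k-2)n$, which is at least $kn/3$ for $k \geq 3$.
If $k=2$ and $\varphi$ has a double root, then $\alpha_1^{2n}=4\alpha_2^n$
and $\Gamma$ is a special conic. Otherwise $s=2n$.
This proves Lemma \ref{lem:simple} in the present case.

\subsection{Wronskians}
Let $\gamma$ be the genus of $Z$ and $S \subset Z$ a finite set.
Let $\Lambda$ be an $N$-dimensional space of sections of a line bundle $\sL$ on $Z$.
For each $P \in S$ choose a basis of $\Lambda$,
and let $m_P$ be the sum of the orders at $P$ of its members. Then
\begin{equation}\label{eq:wronski}
\sum_{P \in S} m_P \leq N\deg\sL+\binom{N}{2}(2\gamma-2+|S|).
\end{equation}
Indeed, the Wronskian of $\Lambda$ is a non-zero section of
$\sL^{\otimes N} \otimes \Omega_Z^{\otimes N(N-1)/2}$.
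Up to a constant it is independent of the basis,
and its order at $P$ is at least $m_P-\binom{N}{2}$.

\subsection{The remaining curves}
We now suppose that no monomial $x^iy^j$ with $(i,j) \neq (0,0)$ is constant on $Z$.
Let $S_0 \subset Z$ be the set of zeros of $uvw$, and put
\[ \chi := 2\gamma-2+|S_0| \leq k(k-3)+3k=k^2 . \]
The forms $\omega_1=dx/x$, $\omega_2=dy/y$ and $\omega_1-\omega_2$
are non-zero sections of $\Omega_Z(S_0)$, which has degree $\chi$.
Let $S$ be the union of $S_0$ and their zeros. Then
\begin{equation}\label{eq:chi}
2\gamma-2+|S| \leq 4\chi .
\end{equation}
We define
\[ \theta=\frac{\omega_2}{\omega_1-\omega_2}, \qquad
   f_1=\frac{x^n}{\theta}, \qquad f_2=-\frac{y^n}{1+\theta}. \]
We have $\deg\theta \leq \chi$, and $f_1, f_2$ have no zeros or poles outside $S$.
Let $\sL$ be the pull-back of $\sO(1)$ by $(1:f_1:f_2) : Z \to \PP^2$,
and put $h=\deg\sL$.
Comparison with the map $(1:x^n:y^n)$ gives
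\begin{equation}\label{eq:h}
|h-kn| \leq 2\chi .
\end{equation}
In particular $h \geq 798k^2$, so $f_1$ and $f_2$ are not both constant. Put
\[ \Delta=\sum_{P \notin S}\min\{\ord_P(f_1-1),\ord_P(f_2-1)\}\,P . \]

\medskip
\noindent{\it Step 1. We have}
\begin{equation}\label{eq:step1}
kn \leq s+2\deg\Delta+12\chi .
\end{equation}
The function $f=1+x^n+y^n$ satisfies
\[ \tfrac{1}{n}df-f\omega_2=(f_1-1)\omega_2, \qquad
   \tfrac{1}{n}df-f\omega_1=(f_2-1)\omega_1 . \]
Hence a zero of $\Phi$ of order $m \geq 2$ outside $S$
occurs in $\Delta$ with multiplicity at least $m-1 \geq m/2$.
As $\Phi$ has $kn$ zeros in all,
it remains to show $\sum_{P \in S}\ord_P\Phi \leq 12\chi$.

The sections $u^n,v^n,w^n$ are linearly independent on $Z$.
A relation with three terms would define an irreducible curve of degree $n>k$,
and a shorter relation is excluded by our assumptions.
At $P \in S$, one of the three sections does not vanish,
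and we replace it by $\Phi$.
For the resulting basis, $m_P=\ord_P\Phi+n\ord_P(uvw)$.
By \eqref{eq:wronski} and \eqref{eq:chi},
$\sum_{P \in S}\ord_P\Phi+3kn \leq 3kn+12\chi$, as required.

\medskip
\noindent{\it Step 2. There is no non-trivial polynomial relation
of degree at most $7$ between $f_1$ and $f_2$.}
Suppose there is one.
Then the image of $(1:f_1:f_2)$ is a curve of degree at most $7$.
Let $Z'$ be its normalization, $\gamma'$ its genus,
and $S' \neq \emptyset$ the set of points of $Z'$ above the coordinate lines.
The map $Z \to Z'$ has degree $e \geq h/7>4\chi$,
and the inverse image of $S'$ lies in $S$.
The Riemann--Hurwitz formula gives
$e(2\gamma'-2+|S'|) \leq 2\gamma-2+|S| \leq 4\chi$.
Thus $\gamma'=0$ and $|S'| \leq 2$.
So $f_1$ and $f_2$ are constant multiples of powers of one coordinate on $Z'$,
with coprime exponents of absolute value at most $7$.
Therefore $f_1^if_2^j$ is constant for some coprime $i,j$ with $|i|,|j| \leq 7$.

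Put $\xi=x^iy^j$. Then $\xi^n$ is a constant multiple of $\theta^i(1+\theta)^j$, so
\[ n\deg\xi \leq 14\chi . \]
Choose $\eta=x^{i'}y^{j'}$ with $ij'-i'j=1$ and $|i'|,|j'| \leq 7$.
Then $\deg\eta \leq 14k$.
The non-constant functions $\xi,\eta$ generate the function field of $Z$,
whence $\gamma \leq (\deg\xi-1)(\deg\eta-1)$.
Each point of $S_0$ is a zero or a pole of $\xi$ or $\eta$,
whence $|S_0| \leq 2\deg\xi+2\deg\eta$.
It follows that $\chi \leq 2\deg\xi\deg\eta \leq 28k\deg\xi$.
We obtain $n \leq 392k$, a contradiction.

\medskip
\noindent{\it Step 3. We have}
\begin{equation}\label{eq:step3}
\deg\Delta \leq \tfrac{2}{5}h+68\chi .
\end{equation}
Let $z_0,z_1,z_2$ be the sections of $\sL$ defining $(1:f_1:f_2)$.
All their zeros lie in $S$.
Let $\Lambda$ be the space of forms of degree $7$ in $z_0,z_1,z_2$
which vanish at $(1,1,1)$.
By Step 2, it is a $35$-dimensional space of sections of $\sL^{\otimes 7}(-\Delta)$.

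For $P \in S$, take $i$ such that $\ord_P z_i$ is largest.
As a basis of $\Lambda$ we use the differences $\mu-z_i^7$,
where $\mu$ runs over the other monomials of degree $7$.
We have $\ord_P(\mu-z_i^7) \geq \ord_P\mu$,
and the product of all $36$ monomials is $(z_0z_1z_2)^{84}$.
Since $P$ is not in the support of $\Delta$, this gives
$m_P \geq 77\ord_P(z_0z_1z_2)$.
Now \eqref{eq:wronski} and \eqref{eq:chi} yield
\[ 231h \leq 35(7h-\deg\Delta)+595 \cdot 4\chi , \]
which is \eqref{eq:step3}.

\medskip
Combining \eqref{eq:h}, \eqref{eq:step1} and \eqref{eq:step3}, we find
\[ s \geq \frac{kn}{5}-150\chi \geq \Big(\frac15-\frac{150}{800}\Big)kn=\frac{kn}{80}. \]
This finishes the proof of Lemma \ref{lem:simple}. \qed

\subsection{Proof of Proposition \ref{prop:contact}}\label{sect:proof-contact}
We first make a general observation.
Let $\Gamma$ be a component of degree $k$ of a reduced plane curve $R$,
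with normalization $Z$. Then
\begin{equation}\label{eq:polar}
\#\{ P \in Z ~|~ \text{$P$ lies above a singular point of $R$} \} \leq k(\deg R-1).
\end{equation}
This is because some partial derivative of the equation of $R$
is not identically zero on $\Gamma$, while it vanishes at all singular points of $R$.

The contact curve $R$ of Proposition \ref{prop:beta}
has degree at most $54n/50000<n/800$.
For each component $\Gamma$, every simple zero of $\Phi$ on $Z$
lies above a singular point of $R$.
By \eqref{eq:polar} there are fewer than $kn/80$ of them,
so $\Gamma$ is special by Lemma \ref{lem:simple}.

Distinct special curves meet $F_n$ in disjoint sets.
Since $B_t \cdot F_n$ has integer coefficients,
the coefficient of a special line in $B_t$ lies in $\frac1n\Z$,
and that of a special conic lies in $\frac12\Z$.
Hence $B_t \cdot F_n$ is an integral combination of cusps, divisors $E_Q$,
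and divisors $\Gamma \cdot F_n$.
The last of these is linearly equivalent to $n\deg(\Gamma)P$ for any cusp $P$.
Thus $t \in \sT_n$. \qed

\section{Torsion points on Fermat Jacobians}\label{sect:fermat}

\subsection{Homotheties}

\begin{lemma}\label{lem:homothety}
Let $t \in \Jac(F_n)[N]$, where $N$ is a multiple of $n'$.
\begin{enumerate}
\item
If $r$ is prime to $N$ and $r \equiv 1 \bmod n$,
then $rt$ is conjugate to $t$ over $\Q$. In particular $\|rt\|=\|t\|$.
\item
Every multiple $s$ of $n't$ satisfies $\|s\| \leq 2\|t\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a prime $q \equiv -r \bmod N$.
Then $F_n$ has good reduction at $q$, and $n$ divides $q+1$.
In characteristic $q$, the curve $F_n$ is therefore covered by $F_{q+1}$.
The latter is the Hermitian curve.
It has genus $q(q-1)/2$ and $q^3+1$ points over $\F_{q^2}$, so it attains Weil's upper bound.
All eigenvalues of the $q^2$-power Frobenius of its Jacobian are thus $-q$,
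and by semisimplicity this endomorphism is $-q$.
The same holds for the reduction of $\Jac(F_n)$.
So the square of a Frobenius element at $q$ acts on $\Jac(F_n)[N]$ as $r$.

(2) It suffices to write any $jn'$ modulo $N$ as $r-r'$, with $r, r'$ as in (1).
We do this one prime $p \mid N$ at a time.
If $p \mid n'$, take $r'=1$.
Otherwise $p \geq 3$, and we take $r' \not\equiv 0, -jn' \bmod p$.
In both cases put $r=r'+jn'$.
\end{proof}

Together with Proposition \ref{prop:contact}, this gives at once the following result.

\begin{theorem}\label{thm:fermat}
If $t \in \Jac(F_n)$ is torsion and $\|t\| \leq 10^{-5}n^2$,
then $n't \in \sT_n$. In particular $(n')^2t=0$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:abelian}}\label{sect:proof-abelian}
By Kummer theory, $F_n$ is the maximal abelian cover of $\PP^1$
of exponent $n$ unramified outside three given points.
Hence $X=F_n/H$ for an abelian group $H$ of order $n^2/m$ killed by $n$.
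Let $\pi : F_n \to X$ be the projection.
If $\pi^*D=\divi(f)$, then $H$ acts on $f$ through a character,
and this character is trivial if and only if $D$ is principal.
So $\ker\pi^*$ embeds in the character group of $H$, and it is killed by $n$.

For a torsion point $t \in V_d$ we have $\|\pi^*t\| \leq dn^2/m \leq 10^{-5}n^2$.
Theorem \ref{thm:fermat} gives $(n')^2\pi^*t=0$, and therefore $n(n')^2t=0$. \qed

\subsection{Proof of Theorem \ref{thm:packets}}
Differences of cusps are torsion.
Conversely, suppose that $t=[D-E]$ is torsion.
By Lemma \ref{lem:homothety} (2), the group generated by $n't$ lies in $V_{2d}$.
Its contact curve in Proposition \ref{prop:beta} has degree at most $108d/n<1$,
so it is empty. As $\beta$ is injective, $n't=0$.

Thus $n'(D-E)$ is the divisor of a function of degree $n'd \leq 2nd$.
By Lemma \ref{lem:noether} (2), it equals $B \cdot F_n$
for some $B \in \sD$ with $|B| \leq 8d \leq n/800$.
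Let $R$ now denote the support of $B$, and let $\Gamma$ be a component of degree $k$.
A smooth point of $R$ lying on $F_n$ has a non-zero coefficient in $B \cdot F_n$,
so it belongs to the support of $D+E$.
By \eqref{eq:polar}, the number of distinct zeros of $\Phi$
on the normalization of $\Gamma$ is at most $2d+8dk \leq kn/640$.
Lemma \ref{lem:simple} shows that $\Gamma$ is special.
It is not a conic, since a special conic meets $F_n$ in $n$ points.
So $B$ is supported on special lines, and $D-E$ is supported on the cusps. \qed

\section{Examples}\label{sect:examples}

\subsection{Cyclic quotients of prime degree}
We return to the notation of \S\ref{sect:intro-cyclic}. The formulas
\[ x=-(u/w)^{\ell}, \qquad y=(-u/w)^a(-v/w)^b \]
define a morphism $\pi : F_{\ell} \to X$ of degree $\ell$ over $\Q$.
It is the quotient by the group $H$ generated by
$(u:v:w) \mapsto (\zeta^bu:\zeta^{-a}v:w)$.
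We have $\pi^*(P_0-\infty)=\divi(u/w)$,
and $|\ker\pi^*| \leq \ell$ by \S\ref{sect:proof-abelian}. Hence
\begin{equation}\label{eq:kernel}
\ker\pi^*=J[\lambda].
\end{equation}

\begin{lemma}\label{lem:invariant}
Let $T$ be a finite subgroup of $\pi^*J$ with $\|s\| \leq \ell^2/50000$ for all $s \in T$.
Then $2T=0$. If $X$ is not hyperelliptic, then $T=0$.
\end{lemma}
\begin{proof}
The group $H$ fixes $T$ pointwise,
so it preserves $R$ by Proposition \ref{prop:beta} (3).
Since $\deg R<\ell$, it preserves each component of $R$.
These components are special by Proposition \ref{prop:contact}.
The exponents $b,-a,0$ are distinct modulo $\ell$, so $H$ preserves no special line.
It preserves a special conic only if one of $2b+a$, $2a+b$, $a-b$ is divisible by $\ell$,
that is, only if $X$ is hyperelliptic.
The lemma now follows from Proposition \ref{prop:contact} and the injectivity of $\beta$.
\end{proof}

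\subsection{Jacobi sums}
The Tate module $T_{\ell}J$ is free of rank one over $\Z_{\ell}[\zeta]$,
and $\Gal(\overline{\Q}/\Q(\zeta))$ acts on it by scalars.
The next lemma is a form of Kummer's congruence
(compare \cite{Iwasawa} and \cite{Greenberg}). We include a proof.

\begin{lemma}\label{lem:jacobi}
Suppose that $\ell$ does not divide the class number $h^+$ of $\Q(\zeta+\zeta^{-1})$.
Let $m$ be odd with $3 \leq m \leq \ell-2$ and $a^m+b^m+c^m \not\equiv 0 \bmod \ell$.
Then some $\sigma \in \Gal(\overline{\Q}/\Q(\zeta))$
acts on $T_{\ell}J$ as $1+\varepsilon\lambda^m$ with $\varepsilon$ a unit.
\end{lemma}
\begin{proof}
For odd $i$ with $3 \leq i \leq \ell-2$, put
$\eta_i=\prod_{r=1}^{\ell-1}(1-\zeta^r)^{r^{i-1}}$.
The functions $r \mapsto r^{i-1}$ form a basis of the space of
even $\F_{\ell}$-valued functions on $\F_{\ell}^*$ with sum zero.
So, modulo $\ell$-th powers, the $(\ell-3)/2$ elements $\eta_i$
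generate the group of real cyclotomic units.
This group has index $h^+$ in the group of real units \cite[Theorem 8.2]{Washington}.
Hence the $\eta_i$ are independent modulo $\ell$-th powers in $\Q(\zeta)$.
By Kummer theory and Chebotarev's theorem, there is a prime $\mathfrak{q} \nmid \ell$
of $\Q(\zeta)$, with prime residue field $\F_q$, modulo which
$\eta_i$ is an $\ell$-th power exactly when $i \neq m$.
Let $\sigma$ be a Frobenius element at $\mathfrak{q}$.

Write $q=1+\ell f$ and define $\ind : \F_q^* \to \F_{\ell}$
by $z^f \equiv \zeta^{\ind z} \bmod \mathfrak{q}$.
The eigenvalues of $\sigma$ on $T_{\ell}J$ are the conjugates of the Jacobi sum
\[ \mathbf{j}=-\sum_{z \neq 0,1}\zeta^{a\ind z+b\ind(1-z)} \]
(see \cite{Weil}).
Thus it suffices to show that $\mathbf{j}-1$ has $\lambda$-adic valuation $m$.

We identify $\Z[\zeta]/\ell$ with $\F_{\ell}[Y]/(Y^{\ell-1})$ by $\zeta \mapsto \exp(Y)$.
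Fix a non-trivial character $\psi : \F_q \to \overline{\F}_{\ell}^*$
and consider the reduced Gauss sum
\[ G(Y)=-\sum_{z \neq 0}\psi(z)\exp(Y\ind z) \in \overline{\F}_{\ell}[Y]/(Y^{\ell-1}). \]
We have $G(0)=1$. Since $q \equiv 1 \bmod \ell$, the standard identities become
\[ G(Y)G(-Y)=1, \qquad \mathbf{j}=G(aY)G(bY)G(cY). \]
Modulo $Y^{\ell-2}$ we therefore have
\[ \frac{G'(Y)}{G(Y)}=G'(Y)G(-Y)
 =\sum_{z \neq 0}\exp(-Y\ind z)\sum_{z_1 \neq 0}\ind(z_1)\,\psi(z_1(1-z)). \]
The inner sum vanishes for $z=1$.
For $z \neq 1$ it is $\ind(1-z)$ plus a constant independent of $z$.
We also have $\sum_{z \neq 0,1}\exp(-Y\ind z)=-1$,
and $\prod_{\ind z=r}(1-z) \equiv 1-\zeta^r \bmod \mathfrak{q}$. It follows that
\[ \frac{G'(Y)}{G(Y)}=\text{constant}+\sum_{r=1}^{\ell-1}\ind(1-\zeta^r)\exp(-rY). \]
Now $\log G$ is an odd function of $Y$, and $a+b+c=0$. Hence
\[ \log\mathbf{j}=\sum_{\substack{3 \leq i \leq \ell-2 \\ i \text{ odd}}}
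   (a^i+b^i+c^i)\ind(\eta_i)\frac{Y^i}{i!} . \]
By the choice of $\mathfrak{q}$, this is a non-zero multiple of $Y^m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cyclic}}
For $s \in J$ put $\nu(s)=\|\pi^*s\| \leq \ell\|s\|$.
The function $\nu$ is symmetric and subadditive.
It is invariant under $\Gal(\overline{\Q}/\Q)$,
and also under $\delta$, which lifts to $F_{\ell}$.

We prove (1). By Lemma \ref{lem:homothety} (2),
the group generated by $2\ell\pi^*t$ satisfies the hypothesis of Lemma \ref{lem:invariant}.
So $4\ell\pi^*t=0$, and \eqref{eq:kernel} gives
\[ t=t_2+t_{\ell}, \qquad t_2 \in J[4], \quad
   t_{\ell} \in J[\lambda^{\ell}] \subset J[\ell^2]. \]

We turn to (2). Lemma \ref{lem:homothety} (1),
with $r \equiv 1 \bmod \ell$ and $r \equiv -1 \bmod 4$,
shows $\nu(2t_{\ell}) \leq 2\nu(t)$.
We say that an element of $J$ has {\it level} $k$ if its annihilator is $(\lambda^k)$.
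Let $k \leq \ell$ be the level of $2t_{\ell}$, and suppose that $k \geq 2$.
We claim that there is an element $s$ of level $2$ with
\begin{equation}\label{eq:level2}
\nu(s) \leq 128\,\nu(t)<\ell^2/50000 .
\end{equation}
Multiplication by $\lambda$ at most doubles $\nu$.
So for $k \leq 8$ we can take $s=2\lambda^{k-2}t_{\ell}$.
Let $k \geq 9$. The interval $[k-7,k-2]$ contains three consecutive odd integers $m$,
all between $3$ and $\ell-2$.
On odd $m$, the sequence $a^m+b^m+c^m \in \F_{\ell}$ satisfies a linear recurrence
of order three with non-zero characteristic roots $a^2,b^2,c^2$.
Its value at $m=3$ is $3abc \neq 0$, so it has no three consecutive zeros.
Lemma \ref{lem:jacobi} therefore provides $\sigma$
such that $(\sigma-1)(2t_{\ell})$ has level between $2$ and $7$.
Multiplying this element by $\lambda$ at most five times, we obtain \eqref{eq:level2}.

Let $r \in \F_{\ell}^*$, and take $\tau \in \Gal(\overline{\Q}/\Q)$ with $\tau\zeta=\zeta^r$.
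Then $\tau\delta=\delta^r\tau$ on $J$, so $\tau s \in J[\lambda^2]$.
The group $J[\lambda]$ consists of rational points. Hence
\[ \lambda s=\tau(\lambda s)=(1-\zeta^r)\tau s=r\lambda\,\tau s . \]
By \eqref{eq:kernel}, this means $\tau(\pi^*s)=r^{-1}\pi^*s$.
Thus $\pi^*s$ generates a group of order $\ell$
whose non-zero elements are all conjugate.
In view of \eqref{eq:level2}, this contradicts Lemma \ref{lem:invariant}.
We conclude that $t_{\ell} \in J[\lambda]$.

Now $\pi^*t=\pi^*t_2$ generates a group of order dividing $4$,
on which $\|\cdot\|$ is at most $2\nu(t)$.
Lemma \ref{lem:invariant} and \eqref{eq:kernel} give $2t_2=0$,
and $t_2=0$ if $X$ is not hyperelliptic.

Finally let $t \in W_d \cap J[\lambda]$.
The complete linear system of the class $t+d[\infty]$ is a non-empty projective space
on which $\delta$ acts, so it contains a $\delta$-invariant divisor.
As $d<\ell$, this divisor is supported on the fixed points $P_0,P_1,\infty$ of $\delta$.
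Conversely, every class of degree zero supported on these points lies in $J[\lambda]$.
This gives the list in the theorem. \qed

\subsection{Other abelian covers}
The three families of \cite[\S 5.2]{KY} are abelian covers of the line
with three branch points, so Theorem \ref{thm:abelian} applies to each of them.

\begin{example}
On the curve $y^2=x^{2g+1}+x$, the function $x^{2g}$
is a cyclic cover of degree $4g$ branched over $0,-1,\infty$.
For $d \leq g/25000$, every torsion point on $V_d$ has order dividing $64g^3$.
\end{example}

\begin{example}
Let $r,s \geq 2$ be coprime. On the curve $y^r=x^s+1$,
the function $x^s$ is a cyclic cover of degree $rs$ branched over $0,-1,\infty$.
For $d \leq 10^{-5}rs$, every torsion point on $V_d$ has order dividing $4(rs)^3$.
\end{example}

\begin{example}
Let $\ell$ be an odd prime and $a, b$ positive integers with $2(a+b)=\ell+1$.
On the curve $y^{\ell}=x^{2a}(x^2+1)^b$,
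the function $x^2$ is a cyclic cover of degree $2\ell$ branched over $0,-1,\infty$.
For $d \leq \ell/50000$, every torsion point on $V_d$ has order dividing $8\ell^3$.
\end{example}

\end{document}
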